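\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\dg}{\partial^{\circ} g}
\newcommand{\Fup}{\overline{F}}
\newcommand{\Flo}{\underline{F}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}

\title{\bf Max-plus linear equations and the converse of the G\"artner-Ellis theorem}
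\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the limit of generalised logarithmic moment generating functions to force a large deviation principle. The test functions are only assumed to be continuous. The condition comes from an exact description of the possible rate functions as the solutions of a max-plus linear equation. We also find the optimal bounds in the absence of tightness. For linear test functions, the optimal lower bound is carried by the extreme points of the epigraph of the Legendre-Fenchel transform. The converse statements hold for nets in general, and for sequences of probability measures in the linear case on a separable Fr\'echet space. An example shows that nets are needed for arbitrary kernels.
\end{abstract}

\section{Introduction}

Consider a set $X$, a regular Hausdorff space $Y$, and a kernel $b:X\times Y\to\R\cup\{-\infty\}$ such that each $b_x:=b(x,\cdot)$ is continuous. These are our only standing assumptions. The kernel defines two Moreau conjugacies, acting on functions with values in $\rbar=\R\cup\{\pm\infty\}$:
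\[
Bf(x)=\sup_{y\in Y}\,(b(x,y)-f(y)),\qquad B^\circ g(y)=\sup_{x\in X}\,(b(x,y)-g(x)).
\]
Throughout, $-\infty$ is absorbing for addition, so that $Bf\le g$ is equivalent to $f\ge B^\circ g$. Given $g:X\to\rbar$ and $X'\subset X$, we are interested in the max-plus linear problem
\[
(\sP'):\quad \text{find a lower semicontinuous (l.s.c.) $f$ with $Bf\le g$ on $X$ and $Bf=g$ on $X'$.}
\]
It is related to large deviations as follows. Suppose that probability measures $\mu_n$ on $Y$ and speeds $\eps_n\to0$ satisfy
\[
g(x)=\lim_{n\to\infty}\eps_n\log\int_Y e^{b(x,y)/\eps_n}\,d\mu_n(y)\qquad\text{for all }x\in X.
\]
One asks what $g$ alone implies about the large deviations of $(\mu_n)$. For a bilinear kernel, the theorems of G\"artner-Ellis and of Baldi \cite[Theorems 2.3.6 and 4.5.20]{DZ} give a lower bound at certain exposed points of $B^\circ g$. O'Brien and Vervaat \cite{OV} and Puhalskii \cite{Pu} derived the G\"artner-Ellis theorem from compactness and the uniqueness of a pre-image by $B$. Akian, Gaubert and Kolokoltsov \cite[Theorem 5.2]{AGK} extended this method to general kernels and to quasi-linear forms, a class which includes the value functions of risk-sensitive control. For a tight sequence, they obtained the large deviation principle when a covering by inverse subdifferentials of $g$ is topologically minimal. They needed a topology on $X$, coercivity assumptions on $b$, and the quasi-continuity of $B^\circ g$. Later, Comman \cite{Co1} treated nonlinear test functions on $\R$, and Zapata \cite{Za} extended Baldi's theorem to arbitrary families of continuous test functions.

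All these conditions are sufficient ones. The closest converse that we know is due to Comman \cite{Co2}, in the case where $g$ is the pressure of a compact dynamical system. The recent necessary and sufficient conditions of Borovkov \cite{Bo} concern a different question: they describe the local principle for one given family in $\R^d$ through truncated moment generating functions.

In the present paper, we determine exactly what $g$ implies. After some preliminaries (Section~\ref{s-forms}), we compute the optimal bounds when no tightness is assumed (Section~\ref{s-free}). In the tight case (Section~\ref{s-tight}), we show that the possible rate functions are precisely the inf-compact solutions of $(\sP')$, for a set $X'$ defined from $b$ and $g$ alone. This leads to our main result, Theorem~\ref{t-main}: the large deviation principle is forced if, and only if, the covering is minimal for the topology of the graph of $B^\circ g$. None of the above technical assumptions remains. These converses are stated for nets. We examine when sequences suffice in Section~\ref{s-seq}, and we solve the case of the Legendre-Fenchel transform, sequences included, in Section~\ref{s-lf}. We end with an investment model (Section~\ref{s-appli}).

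\section{Quasi-linear forms and their limits}\label{s-forms}

Let $E$ be the set of all maps from $Y$ to $\R\cup\{-\infty\}$. We write $\vee$ and $\wedge$ for maximum and minimum, and $\vee$ takes precedence over $+$. For $A\subset Y$, the function $\un_A$ equals $0$ on $A$ and $-\infty$ elsewhere. We abbreviate $F(\un_A)$ to $F(A)$.

\begin{definition}
A map $F:E\to\rbar$ is a \emph{quasi-linear form} if it is isotone, if $F(\lambda+\varphi)=\lambda+F(\varphi)$ for $\lambda\in\R\cup\{-\infty\}$, and if there is $a\in[0,\infty)$ such that $F(\varphi\vee\psi)\le a+F(\varphi)\vee F(\psi)$ for all $\varphi,\psi\in E$. The least such $a$ is denoted by $\rho(F)$. The form is \emph{linear} if $\rho(F)=0$.
\end{definition}

This is the notion of \cite{AGK}, without the continuity requirement. The forms considered there extend to $E$ by \cite[Proposition 3.2]{AGK}. The basic example is
\[
F_{\mu,\eps}(\varphi)=\eps\log\int_Y e^{\varphi/\eps}\,d\mu ,
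\]
where $\mu$ is a finite Borel measure and the integral is an upper integral. It satisfies $\rho\le\eps\log2$, and so does any supremum of such forms with the same $\eps$.

Let $(F_\alpha)$ be a net of quasi-linear forms with $\rho(F_\alpha)\to0$. Then $\limsup F_\alpha$ is a linear form, and so is every cluster point of the net in the compact space $\rbar^E$. For each $\varphi$, both $\liminf F_\alpha(\varphi)$ and $\limsup F_\alpha(\varphi)$ are values taken at $\varphi$ by cluster points. The next lemma shows that all linear forms arise in this way.

\begin{lemma}\label{l-approx}
Every linear form $\Phi$ is the pointwise limit of a net $F_{\mu_\alpha,\eps_\alpha}$, with $\mu_\alpha$ finitely supported and $\eps_\alpha\to0$. If convergence is required on countably many functions only, one can use a sequence, with any prescribed speeds $\eps_n\to0$.
\end{lemma}
\begin{proof}
Fix a finite set $S\subset E$ and an integer $p\ge1$. For $\psi\in S$, put $\lambda_\psi=(\Phi(\psi)\wedge p)-1/p$ and $\lambda'_\psi=\Phi(\psi)\vee(-p)$. The function $k=\max\{\psi-\lambda'_\psi\mid\psi\in S,\ \Phi(\psi)<\infty\}$ satisfies $\Phi(k)\le0$. If $\psi\in S$ and $\Phi(\psi)>-\infty$, then $\Phi(\psi-\lambda_\psi)>0$. So there is a point $y_\psi$ with $c_\psi:=\psi(y_\psi)-\lambda_\psi>k(y_\psi)$. Let $\mu=\sum e^{-c_\psi/\eps}\delta_{y_\psi}$, the sum running over these $\psi$. If $\eps\le1/(p(1+|S|))$, then
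\[
\lambda_\psi\le F_{\mu,\eps}(\psi)\le\lambda'_\psi+1/p\qquad\text{for all }\psi\in S.
\]
Index the net by $(S,p)$. In the countable case, let $S$ and $p$ grow slowly enough with $n$.
\end{proof}

A net satisfies the \emph{large deviation principle} (LDP) with the l.s.c.\ rate function $f:Y\to\rbar$ if
\[
\liminf F_\alpha(G)\ge-\inf_Gf,\qquad \limsup F_\alpha(C)\le-\inf_Cf
\]
for all open $G$ and closed $C$. It is \emph{tight} if $\limsup F_\alpha(Y)<\infty$ and $\inf_K\limsup F_\alpha(K^c)=-\infty$, where $K$ runs over the compact sets. A single form is regarded as a constant net. A function $f:Y\to\R\cup\{+\infty\}$ is \emph{good} if its finite sublevel sets are compact.

The \emph{density} of a linear form $\Phi$ is the l.s.c.\ function
\[
f(y)=-\inf\{\Phi(G)\mid G\ni y\text{ open}\}.
\]
Since $Y$ is regular, this is the only possible rate function of $\Phi$. Hence, if a net satisfies an LDP, the rate function is the density of each of its cluster points. We shall use this together with \emph{shuffles}. Two nets indexed by $A$ and $A'$ combine into one indexed by $A\times A'\times\{0,1\}$, preordered by the first two coordinates, and having the cluster points of both. Two sequences are shuffled by taking the even terms of one and the odd terms of the other.

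The following version of Varadhan's lemma is standard (compare \cite[Theorem 4.3.1]{DZ} and \cite{Za}).

\begin{lemma}\label{l-var}
The density $f$ of a tight linear form $\Phi$ is good. We have $\Phi(\varphi)\ge\sup(\varphi-f)$ if $\varphi$ is l.s.c., and $\Phi(\varphi)\le\sup(\varphi-f)$ if $\varphi$ is upper semicontinuous (u.s.c.) and bounded above. In particular $\Phi$ satisfies the LDP with rate function $f$.
\end{lemma}
\begin{proof}
We have $f\ge-\Phi(Y)$ on $Y$ and $f\ge-\Phi(K^c)$ on $K^c$, so $f$ is good. If $\varphi$ is l.s.c.\ and $\lambda<\varphi(y)$, then $\Phi(\varphi)\ge\lambda+\Phi(\{\varphi>\lambda\})\ge\lambda-f(y)$. Now let $\varphi$ be u.s.c.\ and bounded above, and let $\lambda>\sup(\varphi-f)$. Choose a compact $K$ with $\sup\varphi+\Phi(K^c)\le\lambda$. Each point has an open neighbourhood $G$ with $\sup_G\varphi+\Phi(G)\le\lambda$. Covering $K$ by finitely many of these gives $\Phi(\varphi)\le\lambda$.
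\end{proof}

\section{Optimal bounds without tightness}\label{s-free}

From now on, $g:X\to\rbar$ is fixed and $h:=B^\circ g$. A net \emph{generates} $g$ if $\rho(F_\alpha)\to0$ and $F_\alpha(b_x)\to g(x)$ for all $x\in X$. Let $\sL(g)$ be the compact set of linear forms generating $g$. By Lemma~\ref{l-approx}, it is exactly the set of cluster points of nets generating $g$.

Whenever we assert the existence of a net, it can be taken to consist of finitely supported measures. To work with probability measures, one includes in $X$ an index $x_0$ with $b_{x_0}\equiv0$ and $g(x_0)=0$. Then $F_\alpha(Y)\to0$, and the measures can be normalised without changing any limit.

Let $\sH$ be the set of functions
\[
k=\max_{1\le i\le r}(b_{x_i}-\lambda_i),\qquad r\ge0,\quad x_i\in X,\quad\lambda_i\in\R,\quad\lambda_i\ge g(x_i),
\]
the empty maximum being $-\infty$. Its pointwise supremum is $h$. For $\varphi\in E$, we define
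\begin{align*}
\Fup(\varphi)&=\inf\{\lambda\in\R\mid\varphi\le\lambda+k\text{ for some }k\in\sH\},\\
\Flo(\varphi)&=\sup\{t\in\R\mid b_x\le\lambda+k\vee(\varphi-t)\text{ for some }x\in X,\ k\in\sH\text{ and real }\lambda<g(x)\}.
\end{align*}

\begin{theorem}\label{t-free}
The function $g$ is generated by some net if, and only if, $\Fup(b_x)=g(x)$ for all $x\in X$. In that case, for all $\varphi\in E$, every net generating $g$ satisfies
\[
\Flo(\varphi)\le\liminf F_\alpha(\varphi)\le\limsup F_\alpha(\varphi)\le\Fup(\varphi),
\]
and each of the two bounds is the limit of $F_\alpha(\varphi)$ for some net generating $g$.
\end{theorem}
\begin{proof}
It suffices to consider the elements of $\sL(g)$. If $\sK\subset E$ is nonempty and stable by $\vee$, then
\begin{equation}\label{e-res}
\Phi_\sK(\psi)=\inf\{\lambda\in\R\mid\psi\le\lambda+k\text{ for some }k\in\sK\}
\end{equation}
is a linear form, and it is the greatest one which is nonpositive on $\sK$. A linear form is nonpositive on $\sH$ exactly when $\Phi(b_x)\le g(x)$ for all $x$. Thus $\sL(g)$ is nonempty if, and only if, it contains $\Fup=\Phi_\sH$, which is then its greatest element.

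Now fix $t\in\R$ and take $\sK=\{k\vee(\varphi-t)\mid k\in\sH\}$. By the same argument, $\sL(g)$ contains a form with $\Phi(\varphi)\le t$ if, and only if, $\Phi_\sK(b_x)\ge g(x)$ for all $x$. This says that $t$ is not in the set defining $\Flo(\varphi)$. That set is therefore $\{t\in\R\mid t<\min_{\Phi\in\sL(g)}\Phi(\varphi)\}$, the minimum being attained by compactness.
\end{proof}

Formula \eqref{e-res} is the residuation formula used in max-plus separation theorems \cite{CGQ}, and Theorem~\ref{t-free} is a max-plus Farkas lemma in the spirit of \cite{GK}. It applies in particular to the linear forms $\sup_i\limsup_nF_{n,i}$ which occur in optimal control \cite[Theorem 5.5]{AGK}.

\begin{corollary}\label{c-free}
Assume that $g$ is generated by some net. Every net generating $g$ satisfies an LDP if, and only if, the following two conditions hold.
\begin{itemize}
\item[(i)] For all open $G$ and real $t>\inf_Gh$, there are $x\in X$, $k\in\sH$ and a real $\lambda<g(x)$ such that $b_x\le\lambda+k$ outside $G$ and $b_x\le\lambda+k\vee t$ on $G$.
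\item[(ii)] For all closed $C$ and real $t<\inf_Ch$, there is $k\in\sH$ such that $k\ge t$ on $C$.
\end{itemize}
The rate function is then $h$.
\end{corollary}
\begin{proof}
We have $\Fup(A)=-\sup_{k\in\sH}\inf_Ak$, so the density of $\Fup$ is $h$. Conditions (i) and (ii) mean that $\Flo(G)\ge-\inf_Gh$ and $\Fup(C)\le-\inf_Ch$. By Theorem~\ref{t-free}, they hold exactly when every $\Phi\in\sL(g)$ satisfies the LDP with rate function $h$, and so they are sufficient. Conversely, shuffle two nets converging to $\Phi$ and to $\Fup$. If the shuffle satisfies an LDP, its rate function is $h$, and $\Phi$ satisfies the same LDP.
\end{proof}

\section{Pre-images of Moreau conjugacies and tight nets}\label{s-tight}

We replace the inner domain of $g$ used in \cite{AGK} by the set
\begin{equation}\label{e-Xg}
X_g=\{x\in X\mid b_x\le\lambda+k\vee m\text{ for some }k\in\sH,\ m\in\R\text{ and real }\lambda<g(x)\}.
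\end{equation}
A \emph{good solution} will mean a good function solving $(\sP')$ with $X'=X_g$. As in \cite{AGK2}, we use the subdifferentials
\[
\dg(x)=\{y\in Y\mid b(x,y)-g(x)=h(y)\in\R\}.
\]

\begin{lemma}\label{l-att}
Let $f\ge h$ be good and let $x\in X_g$. Then $Bf(x)=g(x)$ if, and only if, $f=h$ at some point of $\dg(x)$. In that case $g(x)$ is finite, and the maximisers of $b_x-f$ form a nonempty compact subset of $\dg(x)$.
\end{lemma}
\begin{proof}
The ``if'' part is clear. Assume that $Bf(x)=g(x)$, and take $\lambda,k,m$ as in \eqref{e-Xg}. Since $k\le h\le f$, we have $b_x-f\le\lambda<g(x)$ outside the compact set $\{f\le m\}$. So the u.s.c.\ function $b_x-f$ attains its supremum, which is finite, on a nonempty compact set. At a maximiser $y$, we have $f(y)=b_x(y)-g(x)\le h(y)\le f(y)$.
\end{proof}

\begin{theorem}\label{t-rates}
If a tight net generates $g$, the density of each of its cluster points is a good solution. Conversely, for every good solution $f$, there is a tight net generating $g$ such that $F_\alpha(A)\to-\inf_Af$ for all $A\subset Y$. Hence the rate functions of the tight nets generating $g$ are exactly the good solutions.
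\end{theorem}
\begin{proof}
A cluster point $\Phi$ is tight and belongs to $\sL(g)$. By Lemma~\ref{l-var}, its density $f$ is good and $Bf\le g$. Let $x\in X_g$, with $\lambda,k,m$ as in \eqref{e-Xg}. Then $b_x\le(\lambda+k)\vee(b_x\wedge(\lambda+m))$. As $\Phi(k)\le0$, Lemma~\ref{l-var} gives $g(x)\le\lambda\vee Bf(x)$. Since $\lambda<g(x)$, we get $Bf(x)=g(x)$.

For the converse, let $\Phi^\infty$ be the form \eqref{e-res} with $\sK=\{k\vee m\mid k\in\sH,\ m\in\R\}$. It equals $-\infty$ on the functions which are bounded above. Moreover $\Phi^\infty(b_x)\le g(x)$, with equality exactly when $x\notin X_g$. If $f$ is a good solution, the linear form
\begin{equation}\label{e-ext}
\Phi(\varphi)=\sup(\varphi-f)\vee\Phi^\infty(\varphi)
\end{equation}
therefore belongs to $\sL(g)$, and $\Phi(A)=-\inf_Af$ for all $A$. In particular it is tight. It remains to apply Lemma~\ref{l-approx}.
\end{proof}

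So, if a tight net generates $g$, the family $\{(\dg)^{-1}(y)\}_{h(y)<\infty}$ covers $X_g$. We call this covering \emph{graph-minimal} if every nonempty set $G\cap\{h<t\}$, with $G$ open and $t\in\R$, contains $\dg(x)$ for some $x\in X_g$. This is the topological minimality of \cite{AGK2}, for the topology that $\{h<\infty\}$ inherits from the graph of $h$. For $G$ open, we set
\[
J(G)=\inf\{t\in\R\mid\dg(x)\subset G\cap\{h<t\}\text{ for some }x\in X_g\}.
\]

\begin{theorem}[G\"artner-Ellis theorem and its converse]\label{t-main}
Assume that $g$ is generated by some tight net. Every such net satisfies
\begin{equation}\label{e-bounds}
\limsup F_\alpha(C)\le-\inf_Ch,\qquad\liminf F_\alpha(G)\ge-J(G)
\end{equation}
for all closed $C$ and open $G$. If $h$ is good, neither bound can be improved, for any $C$ or $G$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] every tight net generating $g$ satisfies an LDP;
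\item[(ii)] there is only one good solution;
\item[(iii)] the covering $\{(\dg)^{-1}(y)\}_{h(y)<\infty}$ of $X_g$ is graph-minimal.
\end{itemize}
When they hold, $h$ is good and is the rate function.
\end{theorem}
\begin{proof}
Every good solution satisfies $f\ge h$, and $\inf_Gf\le J(G)$ by Lemma~\ref{l-att}. Applying Theorem~\ref{t-rates} and Lemma~\ref{l-var} to the cluster points gives \eqref{e-bounds}.

Suppose that $h$ is good. It is then a good solution, since it lies below one, and so the upper bound is attained. If $G\cap\{h<t\}$ contains no $\dg(x)$ with $x\in X_g$, then
\begin{equation}\label{e-raise}
f=h\vee(t+\un_G)
\end{equation}
is good and agrees with $h$ outside $G\cap\{h<t\}$. By Lemma~\ref{l-att}, it is a solution, and $\inf_Gf\ge t$. This applies to every $t<J(G)$, so the lower bound is optimal by Theorem~\ref{t-rates}.

(i)$\Leftrightarrow$(ii). Two distinct good solutions give two tight nets whose shuffle satisfies no LDP. If there is only one good solution, all cluster points of a tight net generating $g$ satisfy the LDP with this rate function, and hence so does the net.

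(ii)$\Rightarrow$(iii). Let $f$ be the good solution. If $h(y)<f(y)$, lowering $f$ at the single point $y$, to a real value not less than $h(y)$, gives another one. So $f=h$, and $h$ is good. If (iii) failed, \eqref{e-raise} would give a second good solution.

(iii)$\Rightarrow$(ii). A good solution satisfies $\inf_Gf\le J(G)\le\inf_Gh$ for all open $G$. As $f$ is l.s.c., this gives $f\le h$, whence $f=h$.
\end{proof}

When $h$ is not good, Theorem~\ref{t-rates} still identifies the optimal lower bound, as $-\sup_f\inf_Gf$ over the good solutions $f$.

Let us compare with \cite{AGK}. There, $X$ is a topological space and $b$ is upper coercive: each neighbourhood of a point $x$ contains a finite set $W$ such that $b_x$ is bounded above on every set $\{\max_{w\in W}b_w-b_x\le\beta\}$. If $g(x)$ is finite and $g\le a$ near $x$, we get \eqref{e-Xg} with $k=\max_{w\in W}(b_w-a)$ and any $\lambda<g(x)$. Thus $X_g$ contains the inner domain of $g$. If $h$ is quasi-continuous on its domain, each set $G\cap\{h<t\}$ which meets the domain contains a nonempty relatively open part of it. Topological minimality then implies graph-minimality. So the criterion of \cite[Theorem 5.2(v)]{AGK} is a special case of (iii)$\Rightarrow$(i).

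In general the two notions of minimality differ. Take $Y=[0,1]$ and $X=(0,1]\cup\{*\}$. Let $b_x(y)=-2|y/x-1|$ and $g(x)=-1$ for $x\in(0,1]$, and let $b_*(y)=y$ and $g(*)=0$. Then $h(0)=0$ and $h=1$ elsewhere, $\dg(x)=\{x\}$ and $\dg(*)=\{0,1\}$. The covering is topologically minimal, and yet $f\equiv1$ is a second solution.

If $g(x)>-\infty$, and $b_w=sb_x$ for some $s>1$ and some $w$ with $g(w)<\infty$, then $x\in X_g$. Indeed $b_x$ is at most a convex combination of $(b_w-a)$ and $m$, plus a constant which tends to $-\infty$ as $m\to\infty$. The lower bounds of Baldi and Zapata \cite{Za} are obtained at points $y$ with $\dg(x)=\{y\}$, under a moment condition of this kind.

\section{The case of sequences}\label{s-seq}

The bounds and the sufficient conditions above apply to sequences. We now ask whether the counterexamples can be chosen to be sequences.

Let $Y$ be Polish and let $f\not\equiv+\infty$ be good. Choose points $y_j$, $j\ge1$, such that the pairs $(y_j,f(y_j))$ are dense in the graph of $f$ over $\{f<\infty\}$. Given $\eps_n\to0$, put
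\begin{equation}\label{e-bulk}
\nu_n=\sum_{j\ge1}2^{-j}e^{-f(y_j)/\eps_n}\delta_{y_j}.
\end{equation}
Then $F_{\nu_n,\eps_n}(\varphi)\le\sup(\varphi-f)$ for all $\varphi\in E$. If $\varphi$ is l.s.c., keeping one term of the sum shows that $F_{\nu_n,\eps_n}(\varphi)\to\sup(\varphi-f)$. So this sequence is tight, satisfies the LDP with rate function $f$, and generates $Bf$. For $f\equiv+\infty$ we take $\nu_n=0$.

\begin{proposition}\label{p-seq}
Let $Y$ be Polish. Assume that $X$ is countable, or that $X_g=\{g>-\infty\}$. Then, for any $\eps_n\to0$, every good solution is the rate function of a tight sequence $F_{\mu_n,\eps_n}$ generating $g$. Hence the equivalences of Theorem~\ref{t-main} hold with sequences of measures in place of nets.
\end{proposition}
\begin{proof}
Let $f$ be a good solution. In the second case $Bf=g$, and we use \eqref{e-bulk}. In the first case, apply Lemma~\ref{l-approx} to the form \eqref{e-ext} and to the following functions: the $b_x$; the $\un_{\{f>m\}}$ with $m\in\N$; and $\un_U$, $\un_{U^c}$, where $U$ is a finite union of members of a countable base. Tightness and the lower bound follow at once. If $C$ is closed and $t<\inf_Cf$, the compact set $\{f\le t\}$ lies in such a $U$ disjoint from $C$. This gives the upper bound. The last assertion follows by shuffling.
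\end{proof}

For instance, Ellis asked which conditions on a finite limit $g$ imply the LDP with rate function $h$ when $Y=\R$, $X=\R^2$ and $b_x(y)=x_1(y\wedge0)+x_2(y\vee0)$. Comman \cite{Co1} answered with sufficient conditions. Here $b_{2x}=2b_x$, so $X_g=X$, and tightness is automatic because $|y|$ is a test function. Graph-minimality is therefore the necessary and sufficient condition.

Some assumption is needed in Proposition~\ref{p-seq}.

\begin{example}\label{x-seq}
Let $Y=\{0,1,2,\dots\}$. Let $X$ consist of two symbols $0$ and $*$, and of the nonempty sets $A\subset Y\setminus\{1\}$ of asymptotic density zero. Put $g\equiv0$ and
\[
b_0(j)=0,\qquad b_A(j)=2j+\un_A(j),\qquad b_*(j)=j+1+\un_{\{j\ge1\}}(j).
\]
Then $h(j)=2j$ and $Bh=g$, so a tight sequence generates $g$. The point $1$ belongs to $\dg(x)$ only for $x=*$. Every $k\in\sH$ satisfies $k(j)\le b_*(j)$ for infinitely many $j$, so $*\notin X_g$. The covering is thus not graph-minimal.

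Nevertheless, every sequence $F_n=F_{\mu_n,\eps_n}$ generating $g$, with $\eps_n\to0$, satisfies the LDP. Singletons $A$ give $F_n(\{j\})\to-2j$ for $j\ne1$, and $b_*$ gives tightness and $\limsup F_n(\{1\})\le-2$. Suppose that $F_n(\{1\})\le-2-\delta$ along a subsequence, with $\delta>0$. Since $F_n(b_*)\to0$, we have $\sum_{j\ge2}\mu_n(\{j\})e^{(j+1)/\eps_n}=e^{o(1)/\eps_n}$ along it. So there are $j_n\ge2$ with
\[
F_n(\{j_n\})\ge-(j_n+1)-j_n\eps_n\log2-o(1).
\]
Along a further subsequence, the set $A$ of the values $j_n$ has density zero. Then $F_n(b_A)\ge j_n(1-\eps_n\log2)-1-o(1)\ge1-o(1)$, which contradicts $g(A)=0$.
\end{example}

So for arbitrary kernels the converse in Theorem~\ref{t-main} is false for sequences of measures, and we have no criterion for sequences in that generality.

\section{The case of the Legendre-Fenchel transform}\label{s-lf}

Let $Y$ be a quasi-complete Hausdorff locally convex space, for instance a Fr\'echet space. Closed convex hulls of compact sets are then compact. Let $X$ be a convex subset of the dual of $Y$ containing $0$, and let $b(x,y)=\pr xy$. We assume that $g(0)=0$ and that $g$ is generated by some tight net.

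Since $0\in X_g$, every good solution has minimum $0$, and so $g>-\infty$. Also $h\ge0$. The function $g$ is convex, because a convex combination of the functions $b_{x_i}-\lambda_i$ is at most their maximum. We put $D=\{g<\infty\}$, on which we make no assumption.

We shall use two classical results. The first is the minimax theorem \cite{Fan}: if $P$ is compact and convex, $Q$ is convex, and $L:P\times Q\to\R$ is affine in each variable and continuous in the first, then $\max_P\inf_QL=\inf_Q\max_PL$. The second is Milman's theorem \cite[Theorem 3.25]{Ru}: if a compact set $K_0$ has a compact closed convex hull, the extreme points of this hull lie in $K_0$.

\begin{lemma}\label{l-Xg}
We have $X_g=\{tw\mid0\le t<1,\ w\in D\}$.
\end{lemma}
\begin{proof}
For $x=tw$, we have $b_x\le tg(w)-(1-t)m+(b_w-g(w))\vee m$. Taking $m$ large shows that $x\in X_g$. Conversely, let $b_x\le\lambda+m\vee\max_i(b_{w_i}-\lambda_i)$, with $\lambda<g(x)$ and $\lambda_i\ge g(w_i)$. By the minimax theorem, there are weights $\theta_0,\theta_i\ge0$ of sum $1$ such that $b_x\le\lambda+\theta_0m+\sum_i\theta_i(b_{w_i}-\lambda_i)$ on $Y$. Thus $x=\sum_i\theta_iw_i$ and $\sum_i\theta_i\lambda_i\le\lambda+\theta_0m$. If $\theta_0$ were zero, convexity would give $g(x)\le\lambda$. So $\theta_0>0$, and $x\in(1-\theta_0)D$.
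\end{proof}

Let $\sE$ be the set of $y$ such that $h(y)<\infty$ and $(y,h(y))$ is an extreme point of the epigraph $\epi h$. Let $h^\sharp$ be the l.s.c.\ hull of the function equal to $h$ on $\sE$ and to $+\infty$ elsewhere.

\begin{theorem}\label{t-lf}
\begin{itemize}
\item[(i)] Every good solution satisfies $h\le f\le h^\sharp$. Hence every tight net generating $g$ satisfies $\liminf F_\alpha(G)\ge-\inf_{G\cap\sE}h$ for all open $G$.
\item[(ii)] The pointwise supremum of the good solutions is $h^\sharp$. If $D$ separates the points of $Y$, then $h^\sharp$ is good, and the good solutions are exactly the good functions between $h$ and $h^\sharp$.
\item[(iii)] Every tight net generating $g$ satisfies an LDP if, and only if, $h^\sharp=h$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $f$ be a good solution and let $y\in\sE$. It suffices to show that $f(y)\le h(y)$. Put $z=(y,h(y))$ and fix $m>h(y)$. The set $K_0=\{(y',c)\mid f(y')\le c\le m\}$ is nonempty and compact. Its closed convex hull $K$ is a compact subset of $\epi h$. Consider the convex set
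\[
Q=\{(tw,\ t\gamma-(1-t)m)\mid0\le t<1,\ w\in D,\ \gamma\in\R,\ \gamma\ge g(w)\}.
\]
Let $(x,s)\in Q$. Then $x\in X_g$, and $\pr x{y'}-f(y')\le s$ whenever $f(y')>m$. Writing $\ell_x(y',c)=\pr x{y'}-c$, we deduce that
\[
\ell_x(z)\le g(x)=Bf(x)\le s\vee\max_K\ell_x .
\]
Apply the minimax theorem with $P=\{(\theta,\theta z')\mid0\le\theta\le1,\ z'\in K\}$. We get $\theta\in[0,1]$ and $z'\in K$ such that
\[
\ell_x(z)\le(1-\theta)s+\theta\ell_x(z')\qquad\text{for all }(x,s)\in Q.
\]
Taking $t=0$ shows that $\theta>0$, since $m>h(y)$. Letting $t\to1$ with $\gamma=g(w)$, and using $\ell_w(z')\le g(w)$, we obtain
\[
\ell_w(z)\le(1-\tfrac\theta2)g(w)+\tfrac\theta2\ell_w(z')\qquad\text{for all }w\in D.
\]
This means that $z''=(z-\frac\theta2z')/(1-\frac\theta2)$ belongs to $\epi h$. As $z$ is extreme in $\epi h$, we get $z=z'\in K$, and $z$ is extreme in $K$. By Milman's theorem $z\in K_0$, that is, $f(y)\le h(y)$.

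(ii) Fix a good solution $f$. Suppose first that all elements of $D$ vanish on some $v\ne0$. Every translate $f(\cdot+sv)$ is then a good solution, and $f(y+sv)\to\infty$ as $s\to\infty$. By (i), the supremum of the good solutions and $h^\sharp$ are both identically $+\infty$.

Suppose now that $D$ separates points. By (i), $h^\sharp\ge f$ is good. It suffices to show that $S=\dg(x)$ meets $\sE$ for each $x\in X_g$. Indeed $h^\sharp$ is then a solution by Lemma~\ref{l-att}, and so is every good function between $h$ and $h^\sharp$. The set $S$ is closed and convex, and the graph of $h$ over $S$ is a face of $\epi h$. So we only need an extreme point of $S$. Let $A\subset S$ be the compact set of maximisers of $b_x-f$. We claim that
\begin{equation}\label{e-dansk}
\pr wy\le\max_{a\in A}\pr wa\qquad\text{for all }y\in S,\ w\in D.
\end{equation}
Write $x=tx'$ with $x'\in D$ and $0\le t<1$. For $0<s\le(1-t)/2$, the point $x_s=x+sw$ lies in $X_g$. Let $y_s$ maximise $b_{x_s}-f$, and let $f(y_0)=0$. Then
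\[
\pr{x_s}{y_0}\le g(x_s)\le tg(x')+sg(w)-(1-t-s)f(y_s).
\]
So the $y_s$ stay in a compact sublevel set of $f$, and have a cluster point $a$ as $s\to0$. Moreover
\[
g(x)+s\pr wy\le g(x_s)=\pr x{y_s}-f(y_s)+s\pr w{y_s}\le g(x)+s\pr w{y_s}.
\]
Hence $\pr wy\le\pr w{y_s}$ and $\pr x{y_s}-f(y_s)\to g(x)$. It follows that $a\in A$ and $\pr wy\le\pr wa$, which proves \eqref{e-dansk}.

Let $K\subset S$ be the closed convex hull of $A$. By \eqref{e-dansk} and the minimax theorem, for each $y\in S$ there is $a\in K$ such that $\pr wy\le\pr wa$ for all $w\in D$. Well-order $D$, and order $Y$ lexicographically by the coordinates $\pr w\cdot$. This order is total, and is compatible with the vector space structure. The compact set $K$ has a greatest element, obtained by maximising the coordinates one after the other. It is also the greatest element of $S$, and so it is extreme in $S$.

(iii) By (i) and (ii), $h^\sharp=h$ holds exactly when $h$ is the only good solution. We conclude by Theorem~\ref{t-main}.
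\end{proof}

Thus $h^\sharp$ is the least function for which the large deviation lower bound holds for all tight nets generating $g$. Part (i) needs no exposing hyperplane and no moment condition, in contrast with Baldi's theorem; see also \cite{OV,OS} for earlier convexity methods. When $h$ is the negative of an entropy on a simplex of invariant measures, up to an affine term, $\sE$ consists of the ergodic measures. Then $h^\sharp=h$ is the entropy density of ergodic measures, and (iii) corresponds to the criterion of Comman \cite{Co2}.

For linear test functions, the phenomenon of Example~\ref{x-seq} does not occur.

\begin{theorem}\label{t-lfseq}
Let $Y$ be a separable Fr\'echet space. Assume that $g$ is generated by a tight sequence $F_n=F_{\mu_n,\eps_n}$, with $\mu_n$ probability measures and $\eps_n\to0$. Then every good solution $f$ is the rate function of a tight sequence of probability measures with the same speeds and the same limit $g$. In particular, all such sequences satisfy an LDP if, and only if, $h^\sharp=h$.
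\end{theorem}
\begin{proof}
The linear form $\limsup F_n$ is tight and generates $g$. Its density $f_0$ is therefore a good solution, and $\limsup F_n(C)\le-\inf_Cf_0$ for closed $C$. We construct the new measures as sums $\nu_n+\nu'_n+\nu''_n$, where $\nu_n$ is given by \eqref{e-bulk}. The other two terms will satisfy $F_{\nu'_n,\eps_n}(Y)\to-\infty$ and $F_{\nu''_n,\eps_n}(Y)\to-\infty$. The sum is then tight, satisfies the LDP with rate function $f$, and can be normalised.

Choose $z_j$, $j\ge1$, with $(z_j,f_0(z_j))$ dense in the graph of $f_0$ over $\{f_0<\infty\}$, and put
\[
\nu'_n=\sum_{j\ge1}2^{-j}\exp\big(-(n+j)(f_0(z_j)+n)/\eps_n\big)\,\delta_{(n+j)z_j}.
\]
If $Bf_0(x)<\infty$, for instance if $x=0$, then $\pr x{z_j}-f_0(z_j)-n\le-1$ for all $j$ once $n$ is large. So $F_{\nu'_n,\eps_n}(b_x)\le-n$. If $Bf_0(x)=\infty$, then for each $n$ some $j$ satisfies $\pr x{z_j}-f_0(z_j)-n\ge1$. So $F_{\nu'_n,\eps_n}(b_x)\ge n+j-j\eps_n\log2\ge n$ for large $n$.

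The third term is the part of $\mu_n$ lying outside a slowly growing set; a similar truncation is used in \cite{Bo}. Fix a translation invariant metric on $Y$. For $m\ge1$, cover $\{f_0\le m\}$ by $N_m$ open balls of radius $1/m$ centred in this set, and let $A_m$ be their union. For $n$ large enough, depending on $m$, we have
\[
F_n(A_m^c)\le1-m,\qquad\eps_n\log N_m\le1/m,\qquad F_n(U)\le1/m-\inf_{\overline U}f_0
\]
for each of these balls $U$. Choose $m=m(n)\to\infty$ so slowly that these inequalities hold for all large $n$. Let $\nu''_n$ be the restriction of $\mu_n$ to $A_{m(n)}^c$. Each $x\in X$ has a modulus of uniform continuity $\omega_x$, and summing over the balls gives
\[
F_n(b_x+\un_{A_m})\le Bf_0(x)+\omega_x(2/m)+2/m .
\]
Consequently $F_{\nu''_n,\eps_n}(b_x)\to g(x)$ if $Bf_0(x)<g(x)$. For every $x$, its limsup is at most $g(x)$.

For each $x$, none of the three terms has a limsup exceeding $g(x)$. It remains to see that one of them tends to $g(x)$. This is $\nu'_n$ if $Bf_0(x)=\infty$, and $\nu''_n$ if $Bf_0(x)<g(x)$. Otherwise $Bf_0(x)=g(x)<\infty$. The functions $t\mapsto Bf(tx)$ and $t\mapsto Bf_0(tx)$ are then finite, convex and l.s.c.\ on $[0,1]$, hence continuous. They agree for $t<1$ by Lemma~\ref{l-Xg}. So $Bf(x)=g(x)$, and $\nu_n$ has the required limit.

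The last assertion follows from Theorem~\ref{t-lf} by shuffling.
\end{proof}

\begin{corollary}\label{c-Rd}
Let $X=Y=\R^d$. Let $g$ be generated by a sequence of probability measures with speeds $\eps_n\to0$, and assume that $0$ is interior to $D$. All sequences of probability measures with these speeds and this limit satisfy an LDP if, and only if, the gradients of $g$, at its points of differentiability in the interior of $D$, are dense in $\dom h$.
\end{corollary}
\begin{proof}
All these sequences are tight, by the exponential Chebyshev inequality. By Lemma~\ref{l-Xg}, $X_g$ is the interior of $D$, where $\dg$ is the usual subdifferential. By Theorems~\ref{t-main} and~\ref{t-lfseq}, we must show that the density condition is equivalent to graph-minimality. A nonempty set $G\cap\{h<t\}$ meets the relative interior of $\dom h$, on which $h$ is continuous. So it contains a nonempty relatively open part of $\dom h$, and density implies minimality. Conversely, an open set containing $\dg(x)$, with $x\in X_g$, contains a gradient of $g$ by \cite[Corollary 24.5.1 and Theorem 25.5]{Ro}.
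\end{proof}

The sufficiency in Corollary~\ref{c-Rd} also follows from \cite[Theorem 2.3.6(b)]{DZ}. For $d=1$, the condition says that $g$ is differentiable in the interior of $D$ and steep, so these classical hypotheses are necessary. For $d\ge2$ they are not. The function $g(x)=|x|^2/2+(x_1^2+x_2^4)^{1/2}$ on $\R^2$ is not differentiable at $0$, but its gradients miss only the segment $[-1,1]\times\{0\}$.

\section{An application to an investment model}\label{s-appli}

We return to the Merton model of \cite[Section 6]{AGK}. The wealth $W_t$ obeys
\[
dW_t=(r+(a-r)\xi_t)W_t\,dt+\sigma\xi_tW_t\,dB_t,
\]
where $a>r>0$, $B_t$ is a Brownian motion and $\xi$ is a real valued control. Let $Y=\R$, $X=[0,1)$, $b(x,y)=xy$, and
\[
F_T(\varphi)=\sup_\xi\frac1T\log\mathbb E\exp\Big(T\varphi\Big(\frac{\log W_T}T\Big)\Big).
\]
It is shown in \cite{AGK} that these forms generate $g(x)=x(r+\kappa/(1-x))$ as $T\to\infty$, where $\kappa=(a-r)^2/(2\sigma^2)$. With $z_0=r+\kappa$, we have $h(y)=(\sqrt{y-r}-\sqrt\kappa)^2$ for $y\ge z_0$, and $h=0$ below $z_0$.

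The forms $F_T$ are not tight, since large constant controls make the growth rate arbitrarily negative. In \cite{AGK} this difficulty is handled by truncating the process. Theorem~\ref{t-free} applies directly, and we claim that
\begin{equation}\label{e-merton}
\Fup(C)=-\inf_Ch,\qquad\Flo(G)=-\inf_{G\cap(z_0,\infty)}h
\end{equation}
for all closed $C$ and open $G$. The first equality holds because the functions $b_x-g(x)$ are nondecreasing.

For the second, let $y_0>z_0$ and $I=(y_0-\delta,y_0+\delta)\subset G$. Then $y_0=g'(x)$ for some $x\in(0,1)$. Put $k=\max_\pm(b_{x\pm\eta}-g(x\pm\eta))$ and $\lambda=g(x)-\eta\delta/2$. For $\eta>0$ small, we have $b_x\le\lambda+k$ outside $I$, and $b_x\le\lambda+h(y_0)+2\delta$ on $I$. Thus $\Flo(G)\ge-h(y_0)-2\delta$, and we let $\delta\to0$. For the reverse inequality, the linear form $\varphi\mapsto\sup_{[z_0,\infty)}(\varphi-h)$ belongs to $\sL(g)$.

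From \eqref{e-merton} we recover the limit found in \cite{AGK},
\[
\lim_{T\to\infty}\sup_\xi\frac1T\log\mathbb P\Big[\frac{\log W_T}T\ge c\Big]=-h(c)\qquad\text{for all }c\in\R.
\]
Theorem~\ref{t-free} shows in addition that the bounds \eqref{e-merton} are the best ones which can be deduced from the risk-sensitive limits $g(x)$, $0\le x<1$.

\end{document}
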